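\documentclass[11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Mean Li-Yorke chaos over amenable groups]{Mean Li-Yorke chaos along any diffuse averages for random dynamical systems over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37H05, 37B40, 37A35}
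\keywords{Random dynamical systems; amenable groups; mean Li-Yorke chaos; positive entropy.}

\begin{document}

\begin{abstract}
We prove that positive entropy implies multivariate mean Li-Yorke chaos for random dynamical systems on Polish spaces whose time is any countably infinite amenable group, or a submonoid such as $\N_0^d\subset\Z^d$. The fiber maps need not be injective or continuous. The averages may be taken against any finitely supported probability measures $p_n$ with $p_n(g)\to0$ for every time $g$. In particular, every action of a countably infinite amenable group on a compact metric space with positive topological entropy is mean Li-Yorke chaotic along every sequence of finite sets whose sizes tend to infinity. For unbounded metrics we assume an integrability condition, and we show by linear examples that it cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

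A recurring problem in dynamics is to determine how much chaos is forced by positive entropy. For a continuous map of a compact metric space, Blanchard, Glasner, Kolyada and Maass \cite{BGKM} obtained Li-Yorke chaos. Downarowicz \cite{Do} obtained mean Li-Yorke chaos, in which distances between orbits are replaced by their averages; see \cite{DL,HLY14} for measure-theoretic and multivariate forms. One may also prescribe the observation times. Huang, Li and Ye \cite{HLY21} proved ordinary Li-Yorke chaos along every injective sequence in a countable amenable group, and Liu \cite{Liu} recently extended this to sofic groups.

Less is known about the mean version. Li and Qiao \cite{LQ} treated certain sequences of positive integers, and Huang and Jin \cite{HJ} treated bi-orderable amenable groups. The strongest result known to us is that of Liu, Xiao and Xu \cite{LXX}. It allows averages over finite sets $F_n$ with $|F_n|\to\infty$, provided that the group has a bi-invariant order and that all $F_n$ lie in one set having only finitely many elements below each element of the group. This excludes all groups with torsion, and it excludes the cubes $[-n,n]^d$ in $\Z^d$.

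For infinite-dimensional random dynamical systems, Huang and Lu \cite{HL} derived Li-Yorke chaos from positive entropy, and Tan \cite{Tan} derived DC2 chaos. The starting point of the present paper is the work of Liu, Tan and Zhang \cite{LTZ} on continuous systems with time $\N_0=\N\cup\{0\}$. Their theorems give mean Li-Yorke chaos along $1,2,3,\dots$, and, for injective systems, along any sequence $a_i\to+\infty$.

It is natural to ask whether the order and the injectivity are needed. We show that they are not. The main obstacle is that \cite{HJ,LXX,LTZ} obtain mean proximal pairs from asymptotic pairs, which require a direction of time. (In a general amenable group there are asymptotic pairs along random orders \cite{DW}, but those orders are unrelated to the prescribed averages.) We prove instead that almost every orbit can be shadowed in the mean from any open part of the support of its conditional measure over the relative Pinsker factor (Theorem \ref{shadow}). The idea is to erase the record of an orbit on a sparse random union of large F{\o}lner sets, one of which contains the identity. Given the Pinsker factor, the remaining record says almost nothing about the initial position. Separation then has to be checked only for countably many reference orbits (Theorem \ref{separate}).

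We now fix the setting. Let $G$ be a countably infinite amenable group with identity $e$, and let $\Gamma\subset G$ be a submonoid with $G=\Gamma\Gamma^{-1}$. The main examples are $\Gamma=G$ and $\N_0^d\subset\Z^d$. Let $\theta$ be a measure-preserving Borel action of $G$ on a Polish probability space $(\Omega,\cF,\PP)$, and let $(X,d)$ be a complete separable metric space. A \emph{random dynamical system} $(X,\phi)$ is a Borel map $\phi:\Gamma\times\Omega\times X\to X$ such that
\[
\phi(e,\omega)=\mathrm{Id}_X,\qquad \phi(gh,\omega)=\phi(g,\theta_h\omega)\circ\phi(h,\omega)\quad(g,h\in\Gamma).
\]
A \emph{random compact set} $K$ is a family of nonempty compact sets $K(\omega)\subset X$ such that $\omega\mapsto d(x,K(\omega))$ is measurable for each $x$. We identify $K$ with its graph in $\Omega\times X$. Let $\mathcal E^K_\PP$ be the set of probability measures on $K$ with marginal $\PP$ that are invariant and ergodic for the maps $\Phi_g(\omega,x)=(\theta_g\omega,\phi(g,\omega)x)$, $g\in\Gamma$. The fiber entropy $h_\mu(\phi)$ is recalled in Section \ref{s:rds}.

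Write $N(K(\omega),\rho)$ for the least number of open balls of radius $\rho$ that cover $K(\omega)$. We use the following condition:
\begin{equation}\tag{I}\label{I}
\int\log N\big(K(\omega),\rho(\omega)\big)\,d\PP(\omega)<\infty\quad\text{for some integrable }\rho:\Omega\to(0,\infty).
\end{equation}
It holds if $\diam K(\omega)$ is integrable, so it holds for every bounded metric. In Euclidean space it is enough that $\log^+\diam K(\omega)$ be integrable.

A sequence $\{p_n\}$ of finitely supported probability measures on $\Gamma$ is \emph{diffuse} if $p_n(g)\to0$ for every $g\in\Gamma$. A \emph{Mycielski set} is a nonempty countable union of Cantor sets. Our main result is the following.

\begin{thm}\label{main}
Let $(X,\phi)$ be a random dynamical system and $K$ a random compact set satisfying \eqref{I}. Suppose that $h_\mu(\phi)>0$ for some $\mu\in\mathcal E^K_\PP$. Then there are constants $\delta_m>0$, $m\ge2$, with the following property.

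For every diffuse sequence $\{p_n\}$ there are a measurable function $C\ge0$ with $\int C\,d\PP\le1$ and, for $\PP$-a.e. $\omega$, a Mycielski set $S(\omega)\subset K(\omega)$ such that, for every $k\ge2$, all distinct $x_1,\dots,x_k\in S(\omega)$ and every map $\sigma:\{1,\dots,k\}\to\{1,\dots,k\}$, there is a sequence $n_j\to\infty$ satisfying
\begin{gather}
\lim_{j\to\infty}\sum_{g}p_{n_j}(g)\max_{\sigma(i)=\sigma(l)}d\big(\phi(g,\omega)x_i,\phi(g,\omega)x_l\big)=0,\label{near}\\
\limsup_{j\to\infty}p_{n_j}\Big\{g:\min_{\sigma(i)\ne\sigma(l)}d\big(\phi(g,\omega)x_i,\phi(g,\omega)x_l\big)\le\delta_m\Big\}\le 2^{-m}C(\omega)\quad\text{for all }m\ge k.\label{far}
\end{gather}
Here $\min\emptyset=+\infty$. If the $p_n$ are the uniform measures on a F{\o}lner sequence contained in $\Gamma$, one can take $C\equiv1$.
\end{thm}

Thus any finitely many points of $S(\omega)$ can be split into arbitrary clusters, which collapse in the mean while staying apart from one another. Taking $\sigma$ constant, and then $\sigma=\mathrm{id}$, gives multivariate mean Li-Yorke chaos:
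\begin{equation}\label{MLY}
\begin{split}
&\liminf_{n\to\infty}\sum_gp_n(g)\max_{i<l}d\big(\phi(g,\omega)x_i,\phi(g,\omega)x_l\big)=0,\\
&\limsup_{n\to\infty}\sum_gp_n(g)\min_{i<l}d\big(\phi(g,\omega)x_i,\phi(g,\omega)x_l\big)>\epsilon_k(\omega).
\end{split}
\end{equation}
Here $\epsilon_k(\omega)=\delta_m/2$, where $m\ge k$ is least with $2^{-m}C(\omega)<1/2$. Moreover, \eqref{far} gives separation with upper frequency arbitrarily close to one, as in the DC$1\frac12$ chaos of \cite{DL}.

We record two special cases. The first is the setting of \cite{LTZ}, with injectivity removed.

\begin{thm}\label{integer}
Let $\Gamma=\N_0$, let $\theta$ be ergodic, and let the maps $\phi(n,\omega)$ be continuous. Let $K$ be a $\phi$-invariant random compact set with $h_{top}(\phi,K)>0$. Assume that the integrals in the definition \eqref{htop} of $h_{top}(\phi,K)$ are finite, as is the case if $h_{top}(\phi,K)<\infty$. Then the conclusion of Theorem \ref{main} holds. In particular, for any positive integers $a_i\to+\infty$ and $\PP$-a.e. $\omega$, there are a Mycielski set $S(\omega)\subset K(\omega)$ and $\epsilon(\omega)>0$ such that all distinct $x_1,x_2\in S(\omega)$ satisfy
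\begin{align*}
&\liminf_{N\to\infty}\frac1N\sum_{i=1}^Nd\big(\phi(a_i,\omega)x_1,\phi(a_i,\omega)x_2\big)=0,\\
&\limsup_{N\to\infty}\frac1N\sum_{i=1}^Nd\big(\phi(a_i,\omega)x_1,\phi(a_i,\omega)x_2\big)>\epsilon(\omega).
\end{align*}
For $a_i=i$, the number $\epsilon(\omega)$ can be chosen independent of $\omega$.
\end{thm}

The second removes all order assumptions from the chaos results of \cite{HJ,LXX}.

\begin{thm}\label{compact}
Let a countably infinite amenable group $G$ act continuously on a compact metric space $(X,d)$ with positive topological entropy. There are constants $\epsilon_k>0$ such that, for every sequence of nonempty finite sets $F_n\subset G$ with $|F_n|\to\infty$, there is a Mycielski set $S\subset X$ with
\[
\liminf_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\max_{i<l}d(gx_i,gx_l)=0,\qquad
\limsup_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\min_{i<l}d(gx_i,gx_l)>\epsilon_k
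\]
for every $k\ge2$ and all distinct $x_1,\dots,x_k\in S$.
\end{thm}

Finally, \eqref{I} cannot be omitted, and integrability is the best possible condition on the diameters alone.

\begin{thm}\label{example}
Let $(\Omega,\cF,\PP,\theta)$ be an invertible ergodic Polish system, and let $R:\Omega\to[1,\infty)$ be measurable with $\int R\,d\PP=\infty$. There are a random dynamical system $\phi$ of invertible bounded linear operators on $c_0(\Z)$, a $\phi$-invariant random compact set $K$ with $\diam K(\omega)=R(\omega)$ and $h_{top}(\phi,K)>0$, and a measure $\mu\in\mathcal E_\PP^K$ with $h_\mu(\phi)=\log2$, such that for $\PP$-a.e. $\omega$ and all distinct $x_1,x_2\in K(\omega)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\|\phi(n,\omega)x_1-\phi(n,\omega)x_2\|=+\infty.
\]
\end{thm}

\begin{rem}
(1) In the arXiv version of \cite{LTZ}, Theorems 1.1 and 1.2 have no integrability assumption and do not exclude $h_{top}(\phi,K)=+\infty$. Theorem \ref{example} shows that some such assumption has to be added. Without \eqref{I}, Theorem \ref{main} still applies to the metric $\min\{d,1\}$.

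(2) The class of averages is optimal. If $\{p_n\}$ has no diffuse subsequence, then there are a finite set $L$ and $c>0$ with $p_n(L)\ge c$ for all large $n$. For an injective system, the first line of \eqref{MLY} then fails for every pair of distinct points.

(3) Point masses along an injective sequence are diffuse, so Theorem \ref{main} also contains the chaos theorem of \cite{HLY21}. We do not know whether Theorem \ref{compact} extends to sofic groups.
\end{rem}

The rest of the paper has three sections. Section \ref{s:pre} collects the facts we need about entropy, natural extensions and disintegrations. Section \ref{s:two} contains the shadowing and separation theorems. In Section \ref{s:proofs} we prove Theorems \ref{main}--\ref{example}.

\section{Preliminaries}\label{s:pre}

Throughout, F{\o}lner sequences are left F{\o}lner: $|gF_n\triangle F_n|/|F_n|\to0$ for all $g\in G$. Partitions are measurable and at most countable.

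\subsection{Conditional entropy and the relative Pinsker $\sigma$-algebra}

The results of this subsection are known; see \cite{Da,DFR,KL}. We include short proofs of the forms that we use.

Let $G$ act by measure-preserving maps on a standard probability space $(Z,\nu)$, and let $\cA$ be an invariant sub-$\sigma$-algebra. For a partition $\alpha$ and $F\subset G$, put $\alpha^F=\bigvee_{g\in F}g^{-1}\alpha$, understood as a $\sigma$-algebra if $F$ is infinite. Note that $\alpha^{Fg}=g^{-1}\alpha^F$.

We recall Shearer's inequality, a consequence of the submodularity of entropy \cite{DFR}. If each point of a finite set $F$ lies in at least $m$ of the finite sets $E_1,\dots,E_s$, then $H(\alpha^F|\mathcal C)\le\frac1m\sum_iH(\alpha^{E_i}|\mathcal C)$ for any sub-$\sigma$-algebra $\mathcal C$.

Let $E,F$ be finite, with $E$ nonempty. The sets $Ec$, $c\in E^{-1}F$, cover each point of $F$ exactly $|E|$ times. Hence, for any partitions $\alpha$ and $\zeta$,
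\begin{equation}\label{shearer}
H\big(\alpha^F\,\big|\,\zeta^{E^{-1}F}\vee\cA\big)\le\frac1{|E|}\sum_{c\in E^{-1}F}H(\alpha^{Ec}|c^{-1}\zeta\vee\cA)=\frac{|E^{-1}F|}{|E|}H(\alpha^E|\zeta\vee\cA).
\end{equation}
Taking $\zeta$ trivial, we see that if $H(\alpha|\cA)<\infty$, then
\begin{equation}\label{inf}
h(\alpha|\cA):=\inf_{E}\frac{H(\alpha^E|\cA)}{|E|}=\lim_{n\to\infty}\frac{H(\alpha^{F_n}|\cA)}{|F_n|}
\end{equation}
for every F{\o}lner sequence. The infimum is over all nonempty finite $E\subset G$.

The \emph{relative Pinsker $\sigma$-algebra} $\cP$ is generated by all finite partitions $\zeta$ with $h(\zeta|\cA)=0$. By \eqref{inf}, this family of partitions is closed under finite joins and under the action. So $\cP$ is invariant. It contains $\cA$.

\begin{lem}\label{pinsker}
Every finite partition $\gamma$ satisfies $h(\gamma|\cP)=h(\gamma|\cA)$. In particular, if $h(\gamma|\cP)=0$, then $\gamma$ is $\cP$-measurable.
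\end{lem}
\begin{proof}
Let $\zeta$ be finite with $h(\zeta|\cA)=0$, and fix $E$. By \eqref{shearer},
\[
H(\gamma^{F_n}|\cA)\le H(\zeta^{E^{-1}F_n}|\cA)+\frac{|E^{-1}F_n|}{|E|}H(\gamma^E|\zeta\vee\cA).
\]
The sets $E^{-1}F_n$ form a F{\o}lner sequence and $|E^{-1}F_n|/|F_n|\to1$. Therefore $h(\gamma|\cA)\le H(\gamma^E|\zeta\vee\cA)/|E|$. Let $\zeta$ increase to $\cP$, apply the martingale theorem, and take the infimum over $E$. This gives $h(\gamma|\cA)\le h(\gamma|\cP)$. The reverse inequality holds because $\cA\subset\cP$.
\end{proof}

\subsection{Entropy for random dynamical systems}\label{s:rds}

Let $\pi_\Omega:\Omega\times X\to\Omega$ be the projection. The \emph{fiber entropy} of $\mu\in\mathcal E^K_\PP$ is
\[
h_\mu(\phi)=\sup_\alpha\inf_{E}\frac1{|E|}H_\mu\Big(\bigvee_{g\in E}\Phi_g^{-1}\alpha\,\Big|\,\pi_\Omega^{-1}\cF\Big),
\]
where $\alpha$ ranges over the finite partitions of $\Omega\times X$ and $E$ over the nonempty finite subsets of $\Gamma$. By \eqref{inf} and Section \ref{s:ext}, the infimum is the limit along any F{\o}lner sequence in $\Gamma$. So this is the usual notion.

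Suppose now that $\Gamma=\N_0$, that $\theta$ is ergodic, that the maps $\phi(n,\omega)$ are continuous, and that $K$ is \emph{$\phi$-invariant}, meaning $\phi(n,\omega)K(\omega)=K(\theta^n\omega)$. Let $r_n(\omega,\epsilon)$ be the largest size of a subset of $K(\omega)$ whose distinct points $x,y$ satisfy $\max_{0\le i<n}d(\phi(i,\omega)x,\phi(i,\omega)y)>\epsilon$. Set
\begin{equation}\label{htop}
h_{top}(\phi,K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\int\log r_n(\omega,\epsilon)\,d\PP(\omega).
\end{equation}
Since $r_n$ increases with $n$ and decreases with $\epsilon$, all these integrals are finite if $h_{top}(\phi,K)<\infty$. We use the variational principle only when they are finite.

\begin{prop}[{\cite[Proposition 3.7]{HL}}]\label{VP}
In this situation, $h_{top}(\phi,K)=\sup\{h_\mu(\phi):\mu\in\mathcal E_\PP^K\}$.
\end{prop}

\subsection{Natural extension}\label{s:ext}

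We return to general $\Gamma$ and fix $\mu\in\mathcal E^K_\PP$. For every finite $F\subset G$ there is $a\in\Gamma$ with $Fa\subset\Gamma$. Indeed, since $G=\Gamma\Gamma^{-1}$, the elements of $F$ can be moved into $\Gamma$ one at a time by right multiplication. Likewise, any $a,a'\in\Gamma$ have a common right multiple $ab=a'b'$ with $b,b'\in\Gamma$.

It follows from the invariance of $\mu$ that the law of $(\Phi_{ga}v)_{g\in F}$, where $v$ has law $\mu$, does not depend on the choice of $a$. These laws are consistent. By Kolmogorov's extension theorem they define a probability measure $\nu$ on $(\Omega\times X)^G$. It is carried by the Borel set
\[
Z=\{z=(z_h)_{h\in G}\in K^G:\ z_{gh}=\Phi_gz_h\ \text{ for all }g\in\Gamma,\ h\in G\},
\]
and it is invariant under the $G$-action $(gz)_h=z_{hg}$. Write $z_e=(\omega(z),x(z))$. Then $z_e$ has law $\mu$, and
\begin{equation}\label{orbit}
\omega(gz)=\theta_g\omega(z)\quad(g\in G),\qquad x(gz)=\phi(g,\omega(z))x(z)\quad(g\in\Gamma).
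\end{equation}

The measure $\nu$ is ergodic. To see this, note that the $\sigma$-algebras generated by the single coordinates $z_{a^{-1}}$, $a\in\Gamma$, form a directed generating family, and are translates of one another. The indicator of an invariant set has the same $L^2$-distance from each of them, so this distance is zero. Such a set is therefore determined by $z_e$ modulo $\nu$, and it is trivial because $\mu$ is ergodic.

From now on, $\cA$ is the $\sigma$-algebra generated by $z\mapsto\omega(z)$, and $\cP$ is its relative Pinsker $\sigma$-algebra. The quantity $H(\alpha^E|\cA)$ is unchanged by right translations of $E$. So if $h_\mu(\phi)>0$, then Lemma \ref{pinsker} gives
\begin{equation}\label{positive}
h(\alpha|\cP)=h(\alpha|\cA)>0\quad\text{for some finite partition $\alpha$ of $Z$}.
\end{equation}

A Borel subset of a Polish space has a finer Polish topology with the same Borel sets \cite[Theorem 13.1]{Ke}. We fix such a topology on $Z$. The maps $z\mapsto\omega(z)$ and $z\mapsto x(gz)$, $g\in G$, are then continuous.

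Condition \eqref{I} enters only through the next lemma.

\begin{lem}\label{coarse}
Assume \eqref{I}. For each $\kappa>0$ there are a partition $\zeta$ of $Z$ with $H(\zeta|\cA)\le\kappa$ and an integrable function $R:\Omega\to(0,\infty)$ such that $d(x(z),x(z'))\le R(\omega(z))$ whenever $z'\in\zeta(z)$ and $\omega(z')=\omega(z)$.
\end{lem}
\begin{proof}
A finite cover of a compact set by open balls remains a cover after a small change of the centers. So $N(\omega):=N(K(\omega),\rho(\omega))$ is attained with centers in a fixed countable dense subset of $X$. Enumerate the finite tuples of such centers. For each $\omega$, take the first tuple of length $N(\omega)$ whose $\rho(\omega)$-balls cover $K(\omega)$. This choice is measurable, because $\omega\mapsto K(\omega)$ is Borel for the Hausdorff metric.

Choose $M$ so large that the integral of $\log N$ over $\Omega_M=\{\omega:\diam K(\omega)>M\}$ is at most $\kappa$. Give $z$ the label $1$ if $\omega(z)\notin\Omega_M$. Otherwise label $z$ by the position in the tuple of the first ball containing $x(z)$. Let $\zeta$ be the partition by labels. One label occurs over each $\omega\notin\Omega_M$, and at most $N(\omega)$ labels occur over $\omega\in\Omega_M$. Hence $H(\zeta|\cA)\le\kappa$, and we may take $R=M+2\rho$.
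\end{proof}

\subsection{Disintegration of measures}

Let $\nu=\int\nu_z\,d\nu(z)$ be the disintegration over $\cP$; see \cite[Chapter 5]{EW}. For $\nu$-a.e. $z$ we have $\nu_{gz}=g_*\nu_z$ for all $g\in G$, and $\nu_z$-a.e. $z'$ satisfies $\nu_{z'}=\nu_z$ and $\omega(z')=\omega(z)$. For a partition $\xi$ and a Borel set $B$,
\begin{equation}\label{cond}
\mathbb E(1_B|\xi\vee\cP)(z)=\frac{\nu_z(B\cap\xi(z))}{\nu_z(\xi(z))}\quad\text{for $\nu$-a.e. }z.
\end{equation}
The probability measure
\[
\lambda=\int\nu_z^{\otimes\N}\,d\nu(z)
\]
on $Z^\N$ is invariant under the diagonal action, and each of its marginals is $\nu$.

\section{Two key theorems}\label{s:two}

We keep the notation of Section \ref{s:pre}. For a diffuse sequence $\{p_n\}$, define continuous pseudometrics on $Z$ by
\[
d_n(z,z')=\sum_gp_n(g)\,d\big(x(gz),x(gz')\big).
\]

\subsection{Shadowing in the mean}

The following theorem plays the role that the density of stable sets plays in \cite{HLY14,HJ,LXX,LTZ}.

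\begin{thm}\label{shadow}
Assume \eqref{I}. Every diffuse sequence has a subsequence along which, for $\nu$-a.e. $z$ and every open set $U\subset Z$ that meets $\supp\nu_z$,
\[
\inf\{d_n(z,z'):z'\in U\cap\supp\nu_z\}\longrightarrow0 .
\]
\end{thm}

The proof needs three entropy estimates. All entropies in them are conditioned on $\cP$, so we abbreviate
\[
\hH(\xi)=H(\xi|\cP),\qquad \hH(\xi|\xi')=H(\xi|\xi'\vee\cP),\qquad I(\xi;\xi')=\hH(\xi)-\hH(\xi|\xi').
\]
When its terms are finite, $I$ is nonnegative, symmetric, increasing in each argument, and invariant under $G$. The symbols $\bP$ and $\bE$ refer to auxiliary random subsets of $G$; each entropy is computed with these subsets held fixed.

Let $u=(u_g)_{g\in G}$ be independent and uniformly distributed on $(0,1)$, and put $V_t=\{g:u_g<t\}$. Fix a finite partition $\beta$ and set
\[
\tau(t)=\bE\,I(\beta;\beta^{V_t}).
\]
The first lemma is a random form of the uniform mixing theorem of Rudolph and Weiss \cite{RW}, whose relative version is in \cite{Da}. The use of independent labels goes back to Kieffer \cite{Ki}, and related percolation arguments appear in \cite{Al,Se}.

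\begin{lem}\label{sparse}
$\tau(t)\to0$ as $t\to0$.
\end{lem}
\begin{proof}
Fix $B\in\beta$ and let $f_t(u)=\mathbb E(1_B|\beta^{V_t}\vee\cP)\in L^2(\nu)$. This is a Borel function of $u$, since it is the limit of $\mathbb E(1_B|\beta^{V_t\cap D}\vee\cP)$ as finite sets $D$ increase to $G$. By the reverse martingale theorem, $f_t(u)$ converges in $L^2(\nu)$ to some $f_0(u)$ as $t\to0$.

Changing finitely many coordinates of $u$ does not change $V_t$ for small $t$, so it does not change $f_0(u)$. By Kolmogorov's zero-one law, $f_0(u)$ is almost surely equal to one fixed function $f\in L^2(\nu)$. In particular, almost surely $f$ is measurable with respect to $\beta^{V_t}\vee\cP$, modulo $\nu$, for every $t>0$.

Let $\gamma$ be a finite partition that is measurable with respect to $f$. For finite $D,F\subset G$,
\[
\hH(\gamma^F)\le\hH(\beta^{V_t\cap DF})+\sum_{g\in F}\hH(g^{-1}\gamma|\beta^{V_t\cap Dg}).
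\]
The law of $V_t$ is invariant under right translations. Take expectations, divide by $|F|$, and let $F$ run along a F{\o}lner sequence. We get
\[
h(\gamma|\cP)\le t\log|\beta|+\bE\,\hH(\gamma|\beta^{V_t\cap D}).
\]
The last term tends to $0$ as $D\uparrow G$. Since $t$ is arbitrary, $h(\gamma|\cP)=0$. By Lemma \ref{pinsker}, $f$ is $\cP$-measurable.

Since $\mathbb E(f_t(u)|\cP)=\mathbb E(1_B|\cP)$ for all $t$, it follows that $f=\mathbb E(1_B|\cP)$. This holds for each $B\in\beta$, so $\hH(\beta|\beta^{V_t})\to\hH(\beta)$ almost surely. Bounded convergence completes the proof.
\end{proof}

The second lemma converts information about a block of times into information about single times.

\begin{lem}\label{single}
For every $t\in(0,1)$, every finite $A\subset G$ and every partition $\xi$,
\[
\sum_{g\in A}I(g^{-1}\beta;\xi)\le\frac1t\,I(\beta^A;\xi)+\tau(t)|A|.
\]
\end{lem}
\begin{proof}
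Put $V=V_t\cap A$. The chain rule gives $\hH(\beta^V)\ge\sum_{g\in V}\hH(g^{-1}\beta|\beta^{V\setminus\{g\}})$, and subadditivity gives $\hH(\beta^V|\xi)\le\sum_{g\in V}\hH(g^{-1}\beta|\xi)$. Hence
\[
I(\beta^A;\xi)\ge I(\beta^V;\xi)\ge\sum_{g\in A}1_{\{g\in V\}}\Big(I(g^{-1}\beta;\xi)-I\big(g^{-1}\beta;\beta^{V\setminus\{g\}}\big)\Big).
\]
For $g\in A$, the event $\{g\in V\}$ has probability $t$ and is independent of $V\setminus\{g\}$. Also
\[
\bE\,I\big(g^{-1}\beta;\beta^{V\setminus\{g\}}\big)\le\bE\,I\big(\beta;\beta^{V_tg^{-1}}\big)=\tau(t).
\]
Taking expectations proves the lemma.
\end{proof}

The next proposition is the main step. The random set $W$ consists of the erased times. It is built from randomly placed F{\o}lner sets, a device familiar from covering arguments such as those in \cite{Lin}. It matters later that $\kappa$ does not depend on $\epsilon$.

\begin{prop}\label{erase}
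For every finite partition $\beta$ and every $\eta>0$ there is $\kappa>0$ with the following property. Let $\alpha,\zeta$ be partitions with $\hH(\alpha)<\infty$ and $\hH(\zeta)\le\kappa$, and let $\epsilon\in(0,1)$. Then there are a finite set $L\subset G$ and a random set $W\subset G$ such that
\begin{enumerate}
\item[(a)] $\bP(g\in W)\le\epsilon$ for every $g\notin L$;
\item[(b)] $\bE\,I(\beta;\alpha^{D\setminus W}\vee\zeta^D)\le\eta$ for every finite $D\subset G$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{sparse}, choose $t\in(0,1)$ with $\tau(t)\le\eta/3$, and put $\kappa=t\eta/3$. Replacing $\alpha$ by $\alpha\vee\beta\vee\zeta$ can only increase the left side of (b). So we assume that $\alpha$ refines $\beta$ and $\zeta$. Let $h=h(\alpha|\cP)$, and choose $\delta>0$ with
\begin{equation}\label{delta}
\delta(1+h+\delta)\le t\eta\epsilon/6.
\end{equation}
Choose a nonempty finite set $E$ with $\hH(\alpha^E)\le(h+\delta)|E|$. By \eqref{shearer} and \eqref{inf},
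\begin{equation}\label{twosided}
h|F|\le\hH(\alpha^F)\le(h+\delta)|E^{-1}F|\qquad\text{for every finite }F\subset G.
\end{equation}

\medskip\noindent\textbf{Step 1.} We construct $W$. By amenability there is a nonempty finite set $T$ such that
\[
\partial T:=\{g:Eg\cap T\ne\emptyset,\ Eg\not\subset T\}=\bigcup_{a,b\in E}(a^{-1}T\setminus b^{-1}T)
\]
has at most $\delta|T|$ elements. Let $\Lambda\subset G$ contain each element independently with probability $\epsilon/|T|$, and put $A=T\Lambda$. The law of $A$ is invariant under right translations, and
\[
q:=\bP(g\in A)=1-(1-\epsilon/|T|)^{|T|}\in[\epsilon/2,\epsilon].
\]
Let $W$ have the law of $A$ conditioned on $e\in A$, and let $L=TT^{-1}$. The event $\{g\in A\}$ depends only on $\Lambda\cap T^{-1}g$. For $g\notin L$ it is therefore independent of $\{e\in A\}$. This proves (a).

\medskip\noindent\textbf{Step 2.} We show that $A$ and its complement share little information. For a finite set $F$, put $A'=F\cap A$ and $A''=F\setminus A$. By \eqref{twosided},
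\begin{align*}
I(\alpha^{A'};\alpha^{A''})&=\hH(\alpha^{A'})+\hH(\alpha^{A''})-\hH(\alpha^F)\\
&\le(h+\delta)\big(|E^{-1}F|+|E^{-1}A'\cap E^{-1}A''|\big)-h|F|.
\end{align*}
If $g\in E^{-1}A'\cap E^{-1}A''$, then $g\in E^{-1}F$, and $Eg$ meets both $A$ and its complement. So $gc^{-1}\in\partial T$ for some $c\in\Lambda$. For a given $g$, this has probability at most $|\partial T|\epsilon/|T|\le\delta$. Hence
\begin{equation}\label{boundary}
\bE\,I(\alpha^{A'};\alpha^{A''})\le(h+\delta)(1+\delta)|E^{-1}F|-h|F|.
\end{equation}

\medskip\noindent\textbf{Step 3.} We prove (b). Put $\xi=\alpha^{A''}\vee\zeta^F=\alpha^{A''}\vee\zeta^{A'}$. By the chain rule,
\[
I(\beta^{A'};\xi)\le I(\alpha^{A'};\alpha^{A''})+\hH(\zeta^{A'})\le I(\alpha^{A'};\alpha^{A''})+\kappa|A'|.
\]
Lemma \ref{single} and the choice of $t$ and $\kappa$ now give
\begin{equation}\label{sum}
\sum_{g\in F}1_{\{g\in A\}}I(g^{-1}\beta;\xi)\le\frac1t\,I(\alpha^{A'};\alpha^{A''})+\frac{2\eta}3|A'|.
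\end{equation}

Fix a finite set $D$, and denote the left side of (b) by $\mathcal I$. If $g\in F$ and $Dg\subset F$, then $\xi$ refines $g^{-1}(\alpha^{D\setminus Ag^{-1}}\vee\zeta^D)$. Since $Ag^{-1}$ has the same law as $A$,
\[
\bE\big[1_{\{g\in A\}}I(g^{-1}\beta;\xi)\big]\ge\bE\big[1_{\{e\in A\}}I(\beta;\alpha^{D\setminus A}\vee\zeta^D)\big]=q\,\mathcal I.
\]
Take expectations in \eqref{sum}, use \eqref{boundary}, divide by $|F|$, and let $F$ run along a F{\o}lner sequence. The proportion of $g\in F$ with $Dg\subset F$ tends to $1$, and so does $|E^{-1}F|/|F|$. We obtain
\[
q\,\mathcal I\le\frac{\delta(1+h+\delta)}t+\frac{2\eta}3q.
\]
By \eqref{delta} and $q\ge\epsilon/2$, this yields $\mathcal I\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
For a Borel set $B\subset Z$ and $s>0$, consider the measurable sets
\[
M_n(B,s)=\big\{z:\nu_z\{z'\in B:d_n(z,z')<s\}=0\big\}.
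\]
We first show that
\begin{equation}\label{bad}
\lim_{n\to\infty}\int_{M_n(B,s)}\nu_z(B)\,d\nu(z)=0.
\end{equation}

Fix $\eta>0$ and let $\beta=\{B,Z\setminus B\}$. Take $\kappa$ from Proposition \ref{erase}, and then $\zeta$ and $R$ from Lemma \ref{coarse}. Since $\cA\subset\cP$, we have $\hH(\zeta)\le\kappa$.

Now fix $\epsilon\in(0,1)$. As $X$ is separable and $R$ is integrable, there is a finite Borel partition $\{X_0,\dots,X_l\}$ of $X$ with
\[
\diam X_i\le\epsilon\quad(i\ge1),\qquad\int1_{X_0}(x(z))R(\omega(z))\,d\nu(z)\le\epsilon.
\]
Let $\alpha$ be its preimage under $z\mapsto x(z)$, and take $L$ and $W$ from Proposition \ref{erase}. Given $n$, put $D=\supp p_n$ and $\xi=\alpha^{D\setminus W}\vee\zeta^D$.

If $z'\in\xi(z)$ and $\omega(z')=\omega(z)$, then
\[
d_n(z,z')\le\psi_W(z):=\sum_gp_n(g)\Big(\epsilon+R(\omega(gz))\big(1_{X_0}(x(gz))+1_W(g)\big)\Big).
\]
By the invariance of $\nu$ and part (a) of the proposition,
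\begin{equation}\label{cost}
\bE\int\psi_W\,d\nu\le2\epsilon+\big(\epsilon+p_n(L)\big)\int R\,d\PP.
\end{equation}

Let $Q_W=\{z:\nu_z(B\cap\xi(z))=0\}$. The quantity $I(\beta;\xi)$ is the integral of the Kullback--Leibler divergence of the conditional law of $\beta$ given $\xi\vee\cP$ from its conditional law given $\cP$. This divergence is nonnegative. By \eqref{cond}, it equals $-\log(1-\nu_z(B))\ge\nu_z(B)$ almost everywhere on $Q_W$. So part (b) of the proposition gives
\begin{equation}\label{miss}
\bE\int_{Q_W}\nu_z(B)\,d\nu(z)\le\eta.
\end{equation}

For every value of $W$, we have $M_n(B,s)\subset Q_W\cup\{\psi_W\ge s\}$ modulo $\nu$. Combine \eqref{cost}, \eqref{miss} and Markov's inequality. Since $p_n(L)\to0$,
\[
\limsup_{n\to\infty}\int_{M_n(B,s)}\nu_z(B)\,d\nu(z)\le\eta+\frac\epsilon s\Big(2+\int R\,d\PP\Big).
\]
The function $R$ does not depend on $\epsilon$. Letting $\epsilon\to0$ and then $\eta\to0$ proves \eqref{bad}.

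Let $\{B_i\}$ be a countable base of $Z$. Choose $n_1<n_2<\cdots$ so that the integral in \eqref{bad}, with $n=n_j$, $B=B_i$ and $s=1/j$, is at most $2^{-j}$ whenever $i\le j$. By the Borel--Cantelli lemma, for $\nu$-a.e. $z$ and every $i$ with $\nu_z(B_i)>0$, we have $z\notin M_{n_j}(B_i,1/j)$ for all large $j$. For these $j$ there is $z'\in B_i\cap\supp\nu_z$ with $d_{n_j}(z,z')<1/j$. Every open set that meets $\supp\nu_z$ contains such a $B_i$, so the theorem follows.
\end{proof}

\subsection{Separated tuples}

The next theorem supplies the reference orbits. Fatou's lemma is used for a similar purpose in \cite{Liu}. Because of Theorem \ref{shadow}, we need no mixing property of the relative products here.

\begin{thm}\label{separate}
Assume $h_\mu(\phi)>0$. Then $\nu_z$ is non-atomic for $\nu$-a.e. $z$. Moreover, there are constants $\delta_m>0$, $m\ge2$, with the following property. For every sequence $\{p_n\}$ of finitely supported probability measures on $\Gamma$, there is a measurable function $c:Z^\N\to[0,\infty]$ with $\int c\,d\lambda\le1$ such that, for $\lambda$-a.e. $\bw=(w_1,w_2,\dots)$, some infinite set $J\subset\N$ satisfies
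\begin{equation}\label{ref}
\limsup_{n\in J}\,p_n\Big\{g:\min_{i<l\le m}d\big(x(gw_i),x(gw_l)\big)\le3\delta_m\Big\}\le2^{-m}c(\bw)\quad\text{for all }m\ge2.
\end{equation}
If the $p_n$ are uniform on a F{\o}lner sequence, then $c$ can be taken $G$-invariant.
\end{thm}
\begin{proof}
The function $z\mapsto\nu_z(\{z\})$ is invariant, so it equals a constant $a$ almost everywhere. If $a>0$, then almost every $\nu_z$ is carried by $1/a$ points. This gives $H(\alpha^F|\cP)\le\log(1/a)$ for all finite $\alpha$ and $F$. As $G$ is infinite, this contradicts \eqref{positive}. So $a=0$, and almost every $\nu_z$ is non-atomic.

Next we show that the initial points $x(w_i)$ are almost surely distinct. This is the step that makes injectivity unnecessary. Let
\[
\Delta=\{\bw:(w_1)_e=(w_2)_e\}.
\]
The definition of $Z$ gives $\Delta\subset g^{-1}\Delta$ for $g\in\Gamma$. Since $\lambda$ is invariant, these two sets agree modulo $\lambda$. As $\Gamma$ generates $G$, the same holds for all $g\in G$. Therefore
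\[
\lambda(\Delta)=\lambda\Big(\bigcap_{g\in G}g^{-1}\Delta\Big)=\lambda\{w_1=w_2\}=0.
\]
Since $\omega(w_1)=\omega(w_2)$ almost surely, we get $x(w_1)\ne x(w_2)$ almost surely. By symmetry, the same is true for every pair of indices.

We can thus choose $\delta_m>0$ so that
\[
O_m=\Big\{\bw:\min_{i<l\le m}d(x(w_i),x(w_l))\le3\delta_m\Big\}
\]
has $\lambda(O_m)\le4^{-m}$. Put
\[
b=\sum_{m\ge2}2^m1_{O_m},\qquad c(\bw)=\liminf_{n\to\infty}\sum_gp_n(g)\,b(g\bw).
\]
Fatou's lemma gives $\int c\,d\lambda\le\int b\,d\lambda\le1$. Any set $J$ along which the lower limit is attained satisfies \eqref{ref}, because $1_{O_m}\le2^{-m}b$.

In the F{\o}lner case, the averages of $b$ converge in $L^1(\lambda)$ to an invariant function by the mean ergodic theorem. We then define $c$ along a subsequence on which they converge almost everywhere.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

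As in \cite{BGKM,HLY14,HL,LTZ}, the scrambled sets are found inside supports of conditional measures by means of Mycielski's theorem.

\begin{lem}[{\cite[Theorem 1]{My}}]\label{myc}
Let $Y$ be a nonempty perfect Polish space, and let $\mathcal R_j\subset Y^{k_j}$, $j\in\N$, be dense $G_\delta$ sets. There is a Mycielski set $S\subset Y$ such that, for each $j$, every $k_j$-tuple of distinct points of $S$ belongs to $\mathcal R_j$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}

Take the constants $\delta_m$ from Theorem \ref{separate}. They do not depend on the averages. Given a diffuse sequence, replace it by the subsequence provided by Theorem \ref{shadow}, and apply Theorem \ref{separate} to that subsequence. We proceed in three steps.

\medskip\noindent\textbf{Step 1.} We choose reference orbits over almost every $\omega$.

The map $\bw\mapsto\omega(w_1)$ is equivariant and sends $\lambda$ to $\PP$. Let $\lambda=\int\lambda_\omega\,d\PP(\omega)$ be the corresponding disintegration, and put $C(\omega)=\int c\,d\lambda_\omega$. Then $\int C\,d\PP\le1$. In the F{\o}lner case $C$ is $\theta$-invariant. Since $\PP$ is ergodic, being a factor of $\mu$, the function $C$ is then a constant at most $1$, and we may replace it by $1$.

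For almost every $\omega$, we have $C(\omega)<\infty$ and $\lambda_\omega\{c\le C(\omega)\}>0$. Hence, for almost every $\omega$, we can choose $\bw$ with the following properties.
\begin{enumerate}
\item[(P1)] All the measures $\nu_{w_i}$ equal one non-atomic measure carried by $\{z:\omega(z)=\omega\}$.
\item[(P2)] Each $w_i$ satisfies the conclusion of Theorem \ref{shadow}.
\item[(P3)] There is an infinite set $J$ for which \eqref{ref} holds, and $c(\bw)\le C(\omega)$.
\end{enumerate}
Fix such $\omega$, $\bw$ and $J$, and let $Y=\supp\nu_{w_1}$. By (P1), $Y$ is a perfect Polish space contained in the closed set $\{z:\omega(z)=\omega\}$.

\medskip\noindent\textbf{Step 2.} We construct a scrambled subset of $Y$.

For $k\ge2$ and $\sigma:\{1,\dots,k\}\to\{1,\dots,k\}$, let
\[
\mathcal R_\sigma=\bigcap_{s\in\N}\ \bigcup_{n\in J,\ n\ge s}\Big\{(z^1,\dots,z^k)\in Y^k:\max_{i\le k}d_n(z^i,w_{\sigma(i)})<1/s\Big\}.
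\]
Each union is open. It is also dense. Indeed, let $U_1,\dots,U_k$ be nonempty open subsets of $Y$. By (P2), for every sufficiently large $n$ there are points $z^i\in U_i$ with $d_n(z^i,w_{\sigma(i)})<1/s$ for all $i\le k$. So $\mathcal R_\sigma$ is a dense $G_\delta$ set. Let $\widetilde S\subset Y$ be given by Lemma \ref{myc} for the countable family of all $\mathcal R_\sigma$.

Take distinct $z^1,\dots,z^k\in\widetilde S$ and a map $\sigma$. There is a sequence $n_j\to\infty$ in $J$ with
\begin{equation}\label{follow}
d_{n_j}(z^i,w_{\sigma(i)})\to0\qquad(i\le k).
\end{equation}
Put $x_i=x(z^i)\in K(\omega)$. By \eqref{orbit}, $x(gz^i)=\phi(g,\omega)x_i$ for $g\in\Gamma$. If $\sigma(i)=\sigma(l)$, the triangle inequality gives $d_{n_j}(z^i,z^l)\to0$. Summing over these pairs proves \eqref{near}.

Now let $m\ge k$. Suppose that $\sigma(i)\ne\sigma(l)$ and $d(x(gz^i),x(gz^l))\le\delta_m$. Then either
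\[
d\big(x(gw_{\sigma(i)}),x(gw_{\sigma(l)})\big)\le3\delta_m,
\]
or $d(x(gz^{i'}),x(gw_{\sigma(i')}))>\delta_m$ for some $i'\le k$. By \eqref{follow} and Markov's inequality, the $p_{n_j}$-measure of the set of $g$ satisfying the second alternative tends to $0$. Together with (P3), this proves \eqref{far}.

\medskip\noindent\textbf{Step 3.} We project to $K(\omega)$.

Apply \eqref{far} with $k=2$, $\sigma=\mathrm{id}$ and $m$ so large that $2^{-m}C(\omega)<1$. It shows that distinct $z^1,z^2\in\widetilde S$ satisfy $\phi(g,\omega)x(z^1)\ne\phi(g,\omega)x(z^2)$ for some $g\in\Gamma$. So the continuous map $z\mapsto x(z)$ is injective on $\widetilde S$, and it takes Cantor subsets of $\widetilde S$ to Cantor sets. Hence $S(\omega)=x(\widetilde S)$ is a Mycielski subset of $K(\omega)$. By Step 2 it has the required properties.\qed

\subsection{Proofs of Theorems \ref{integer} and \ref{compact}}

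\begin{proof}[Proof of Theorem \ref{integer}]
Proposition \ref{VP} provides $\mu\in\mathcal E_\PP^K$ with $h_\mu(\phi)>0$. The open balls of radius $2$ around a maximal $1$-separated subset cover $K(\omega)$. So $N(K(\omega),2)\le r_1(\omega,1)$, and \eqref{I} holds with $\rho\equiv2$. Thus Theorem \ref{main} applies.

Put $p_N(g)=\frac1N|\{i\le N:a_i=g\}|$. This sequence is diffuse, because each value occurs only finitely often among the $a_i$. The displayed assertions are \eqref{MLY} with $k=2$. For $a_i=i$, the $p_N$ are uniform on a F{\o}lner sequence, so we can take $\epsilon=\delta_2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By the variational principle for amenable group actions \cite[Chapter 9]{KL} and the ergodic decomposition, there is an ergodic measure of positive entropy. Apply Theorem \ref{main} with $\Gamma=G$, with $\Omega$ a single point, with $K=X$, and with $p_n$ uniform on $F_n$. Condition \eqref{I} is automatic, and $C\le1$. So \eqref{MLY} holds with $\epsilon_k=\delta_k/2$, which does not depend on $\{F_n\}$.
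\end{proof}

\subsection{Proof of Theorem \ref{example}}

By the ergodic theorem,
\[
A_N(\omega):=\frac1N\sum_{n=1}^NR(\theta^n\omega)\to\infty\quad\text{almost surely}.
\]
Choose integers $0=N_0<N_1<\cdots$ with $\PP(\inf_{N\ge N_k}A_N<4^k)\le2^{-k}$ for $k\ge1$. For $j\in\Z$, put $v_j=2^{-k}$ when $N_k\le|j|<N_{k+1}$. Then $v_0=1$, the numbers $v_j$ decrease to $0$ as $|j|$ grows, and $v_j/v_{j+1}\in\{\frac12,1,2\}$. By the Borel--Cantelli lemma,
\begin{equation}\label{blow}
v_NA_N(\omega)\to\infty\quad\text{for $\PP$-a.e. }\omega.
\end{equation}

The map $\iota(s)=(v_js_j)_{j\in\Z}$ embeds $\{0,1\}^\Z$ homeomorphically into $c_0(\Z)$, and its image has diameter $1$. The weighted shift $(\Sigma y)_j=(v_j/v_{j+1})y_{j+1}$ is bounded and invertible on $c_0(\Z)$, and $\iota$ conjugates the left shift to the restriction of $\Sigma$ to this image. Define
\[
\phi(n,\omega)=\frac{R(\theta^n\omega)}{R(\omega)}\,\Sigma^n,\qquad K(\omega)=R(\omega)\,\iota\big(\{0,1\}^\Z\big).
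\]
Then $K$ is a $\phi$-invariant random compact set with $\diam K(\omega)=R(\omega)$.

The map $(\omega,s)\mapsto(\omega,R(\omega)\iota(s))$ conjugates the product of $\theta$ and the full shift to the skew product on $K$. Let $\mu$ be the image of the product of $\PP$ and the $(\frac12,\frac12)$ Bernoulli measure. It is ergodic, since the Bernoulli shift is weakly mixing, and $h_\mu(\phi)=\log2$. Since $R\ge1$, we have $r_n(\omega,\epsilon)\ge2^n$ for $\epsilon<1$. So $h_{top}(\phi,K)>0$.

Let $x_1=R(\omega)\iota(s)$ and $x_2=R(\omega)\iota(s')$, where $s_j\ne s'_j$ for some $j$. For $1\le n\le N$, the coordinate $j-n$ gives
\[
\|\phi(n,\omega)x_1-\phi(n,\omega)x_2\|\ge R(\theta^n\omega)\,v_{j-n}\ge2^{-|j|}\,v_N\,R(\theta^n\omega).
\]
The average over $1\le n\le N$ is therefore at least $2^{-|j|}v_NA_N(\omega)$. By \eqref{blow}, it tends to infinity on a set of full measure that does not depend on the pair. This proves the theorem. In view of Theorem \ref{integer}, the value of \eqref{htop} in this example is $+\infty$.\qed

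\end{document}
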